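\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bm}{{\bf m}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bff}{{\bf f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\newtheorem*{example}{{\bf Example}}

\begin{document}

\begin{center}
{\Large\bf Classification and global parametrisation of the multi-soliton solutions of the vector modified KdV hierarchy}
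\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We find all solutions of the $N$-component modified KdV hierarchy that arise from the vacuum by rational dressing, with any number of poles of any order and rank. They coincide with the reflectionless potentials and with the decaying solutions of the stationary equations, and they correspond one-to-one to the real rational vector functions that vanish at infinity. Each of them is given, for all times, by a non-singular formula in matrices of size $2n$, where $n$ is the soliton number. Finally, we prove that the $n$-solitons form a manifold of dimension $2nN$ with a single global chart. The first $2n$ Taylor coefficients at a point determine the solution, and they can be prescribed freely outside the zero set of an explicit Pfaffian.

\section{Introduction}

The subject of this paper is the set of localised exact solutions of the vector modified Korteweg-de Vries (vmKdV) equation
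\begin{equation}\label{vmkdv}
\bu_t+\bu_{xxx}+\tfrac32\|\bu\|^2\bu_x=0\,,\qquad \bu(x,t)\in\R^N\,,
\end{equation}
and of its hierarchy. Bold letters stand for $N$-component vectors. We write $\|\bv\|^2=\bv^T\bv$, and keep this bilinear notation when the entries of $\bv$ are rational functions or formal series. The cases $N=1$ and $N=2$ are the real and the complex mKdV equations.

Equation \eqref{vmkdv} describes a motion of curves in Riemannian geometry \cite{SW}. Adamopoulou and Papamikos \cite{AP} built its hierarchy by the Drinfel'd-Sokolov method \cite{DS}. Using Darboux matrices of the kind developed in \cite{MPW}, they obtained the one soliton solution and the one breather solution of general rank. They left open a determinant expression for the general $n$-soliton solution of the hierarchy and its relation to $\tau$ functions. For equation \eqref{vmkdv} itself, Pfaffian multi-soliton solutions are due to Iwao and Hirota \cite{IH}, and Tsuchida \cite{Ts} found a closed multi-soliton and multi-breather formula by iterating binary Darboux transformations. These formulas are built on distinct spectral parameters. They do not tell us what the set of all such solutions is, or which parameters are independent.

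More is known for Zakharov-Shabat operators. Gohberg, Kaashoek and Sakhnovich \cite{GKS}, and Fritzsche, Kaashoek, Kirstein and Sakhnovich \cite{FKKS}, showed that every strictly proper rational matrix is the Weyl function of an explicit potential. Equation \eqref{vmkdv} is a reduction of their setting, but only through a Clifford algebra whose matrices grow exponentially with $N$, see \cite{Ts}. For $N=2$, Koch and Tataru \cite{KT} proved that the $n$-solitons, multiple eigenvalues included, form a smooth manifold of dimension $4n$.

Here we classify and parametrise the multi-soliton solutions for every $N$. Section \ref{sec:lax} recalls the Lax structure and introduces the Weyl series of a potential. In Section \ref{sec:exact} we attach to each real rational vector function vanishing at infinity a global solution of the whole hierarchy. The formula allows poles of any order and rank, its matrices have a size independent of $N$, and it comes with a $\tau$ function that has no zeros. In Section \ref{sec:class} we prove that these solutions, each counted once, exhaust rational dressing, the reflectionless potentials and the decaying stationary solutions (Theorem \ref{thm:class}). In Section \ref{sec:man} we identify the set of $n$-solitons with the complement of an explicit real algebraic subset of codimension $N$ in $\R^{2nN}$ (Theorem \ref{thm:chart}). To our knowledge this chart is new, and for $N\geq3$ so are the classification and the manifold structure.

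We borrow two techniques. The form of the Darboux matrix and the use of rational Weyl functions come from \cite{Sa,GKS,FKKS}. Vector continued fractions and their Pfaffians come from the theory of vector Pad\'e approximants \cite{Wy,GM,GBW}. We prove both in the form that we need.

\section{Lax structure}\label{sec:lax}

In the Lax operator of \cite{AP} we put $\lambda=iz$ and conjugate by $\diag(i,1,\dots,1)$. This gives the real operator $D_x-zK-U$, where
\[
K=\begin{pmatrix}0&1&{\bf 0}^T\\1&0&{\bf 0}^T\\{\bf 0}&{\bf 0}&0\end{pmatrix},\qquad
U=\begin{pmatrix}0&0&{\bf 0}^T\\0&0&\bu^T\\{\bf 0}&-\bu&0\end{pmatrix}.
\]
The eigenvalue $1$ of $K$ is simple, with eigenvector $e=(1,1,{\bf 0}^T)^T$. With $Q=\diag(-1,1,\dots,1)$, the reduction group conditions of \cite{AP} say that a Darboux matrix has real coefficients and satisfies
\begin{equation}\label{sym}
M(z)^TQM(z)=Q\,,\qquad M(-z)=QM(z)Q\,.
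\end{equation}

A \emph{rational Darboux matrix} from $\bu'$ to $\bu$ is a matrix $M(x,z)$, real and rational in $z$ with a denominator independent of $x$, which equals $\Id$ at $z=\infty$, obeys \eqref{sym} and solves $M_x=(zK+U)M-M(zK+U')$. We call it \emph{elementary} if its poles are simple, have residues of rank at most one, and lie in one orbit $\{\pm\mu\}$ with $\mu$ real, or $\{\pm\mu,\pm\bar\mu\}$ with $\mu$ neither real nor imaginary. These are the matrices used in \cite{AP} for a soliton and for a breather of rank one.

For a smooth potential $\bu$, the equation for a dressing of the vacuum,
\begin{equation}\label{dress}
M_x=(zK+U)M-zMK\,,
\end{equation}
has formal solutions $M=\Id+M_1z^{-1}+\cdots$, see \cite{AP}.

\begin{lemma}\label{lem:comm}
A formal Laurent series $\Lambda$ in $z^{-1}$ with $\Lambda_x=z[K,\Lambda]$ commutes with $K$.
\end{lemma}

\begin{proof}
The map $\mathrm{ad}_K$ is diagonalisable. The component $\Lambda_c$ of $\Lambda$ with eigenvalue $c\neq0$ satisfies $D_x\Lambda_c=cz\Lambda_c$, so it cannot have a non-zero leading coefficient.
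\end{proof}

Applying the lemma to the ratio of two formal solutions of \eqref{dress}, we see that
\[
X=MKM^{-1}=K+Uz^{-1}+\cdots
\]
depends only on $\bu$. Its coefficients are differential polynomials in $\bu$ \cite{AP}, and $X=K$ when $\bu={\bf 0}$. The \emph{vmKdV hierarchy} is the system
\begin{equation}\label{hier}
U_{t_k}=D_xV_k-[zK+U,V_k]\,,\qquad V_k=\epsilon_k(z^kX)_+\,,\qquad k=1,3,5,\dots,
\end{equation}
where $\epsilon_k=(-1)^{(k-1)/2}$ and $(\cdot)_+$ is the polynomial part in $z$. Here $t_1=x$, and $k=3$ gives \eqref{vmkdv}. We write $t=(t_1,t_3,\dots)$, with finitely many non-zero entries, and $\theta(z)=\sum_k\epsilon_kt_kz^k$.

\subsection{The Weyl series}

If $M$ solves \eqref{dress}, then $f=Me=(f_1,f_2,\bff^T)^T$ solves
\begin{equation}\label{vec}
f_x=(zK+U-z)f\,.
\end{equation}
Let $f=z^d(e+O(z^{-1}))$ be any formal solution of \eqref{vec}. The series $c=f^TQf$ satisfies $c_x=-2zc$, so it vanishes. Hence $f$ is a scalar multiple of
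\begin{equation}\label{null}
\big(1+\|\bm\|^2,\;1-\|\bm\|^2,\;-2\bm^T\big)^T\,,\qquad \bm=-\frac{\bff}{f_1+f_2}\,.
\end{equation}
From $(f_1+f_2)_x=\bu^T\bff$ and $\bff_x=-z\bff-f_2\bu$ we obtain the Riccati equation
\begin{equation}\label{ric}
\bm_x+z\bm=\tfrac12\big(1-\|\bm\|^2\big)\bu+(\bu^T\bm)\bm\,.
\end{equation}
It has a unique solution $\bm=\sum_{j\geq1}\bm_jz^{-j}$, which we call the \emph{Weyl series} of $\bu$. It begins with
\[
\bm_1=\tfrac12\bu\,,\qquad \bm_2=-\tfrac12\bu_x\,,\qquad \bm_3=\tfrac12\bu_{xx}+\tfrac18\|\bu\|^2\bu\,.
\]
In general $\bm_j$ is $\frac12(-D_x)^{j-1}\bu$ plus a polynomial in lower derivatives. Therefore, for every $\ell$,
\begin{equation}\label{tri}
(\bu,D_x\bu,\dots,D_x^{\ell-1}\bu)\longmapsto(\bm_1,\dots,\bm_\ell)
\end{equation}
is a polynomial automorphism of $\R^{\ell N}$.

A \emph{Baker polynomial} of $\bu$ is a solution $w=(w_1,w_2,\bw^T)^T=z^de+O(z^{d-1})$ of \eqref{vec} that is a real polynomial in $z$.

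\begin{lemma}\label{lem:uniq}
A continuous potential with a Baker polynomial is real-analytic, and its Weyl series is rational. Two real-analytic potentials with the same Weyl series at $x=0$ are equal.
\end{lemma}

\begin{proof}
The terms of order $z^d$ in \eqref{vec} show that $-\bu$ is the coefficient of $z^{d-1}$ in $\bw$. So the coefficients of $w$ solve an autonomous polynomial system of ordinary differential equations, and are analytic. The Weyl series is $-\bw/(w_1+w_2)$. The last claim follows from \eqref{tri}.
\end{proof}

Let $\cR$ be the set of real rational vector functions $\bm(z)$ that vanish at infinity. For $\bm\in\cR$, let $q$ be the monic least common denominator of $\|\bm\|^2$ and the components of $\bm$, and let $w[\bm]$ be $q$ times the vector \eqref{null}. Then $w[\bm]$ is a polynomial vector with no zeros in $\mathbb{C}$. Since $w_1^2=w_2^2+\|\bw\|^2$, its first component has no real zeros, so $\deg q=\deg w_1$ is even. We write $\deg q=2n$, call $n$ the \emph{soliton number} of $\bm$, and denote by $\cR_n$ the set of such $\bm$. In particular $\cR_0=\{{\bf 0}\}$.

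\section{Exact solutions for the vector mKdV hierarchy}\label{sec:exact}

\subsection{The dressing formula}

Let $A$ and $G$ be real $d\times d$ matrices, $b\in\R^d$, and $C$ a real $d\times N$ matrix. We call $(A,b,C,G)$ \emph{admissible} if the spectrum of $A$ lies in $\re z>0$, the vector $b$ is cyclic for $A$, and
\begin{equation}\label{adm}
AG^T+GA^T=bb^T\,,\qquad AG+G^TA^T=bb^T+CC^T\,.
\end{equation}
We keep $A$ and $C$ fixed and put
\begin{equation}\label{evol}
b(t)=e^{\theta(A)}b\,,\qquad G(t)=G+Y(t)-Y(0)\,,
\end{equation}
where $Y(t)=\int_0^\infty e^{-sA}b(t)b(t)^Te^{-sA^T}ds$ is the unique solution of $AY+YA^T=b(t)b(t)^T$. Since $Y$ is symmetric, the quadruple is admissible for all $t$. We often omit the argument $t$.

\begin{prop}\label{prop:formula}
For an admissible quadruple we have $\det G(t)>0$ for all $t$, and
\begin{equation}\label{formula}
\bu(t)=C^TG(t)^{-1}b(t)
\end{equation}
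solves the hierarchy \eqref{hier}. It is obtained from the vacuum by a rational Darboux matrix $M$ with
\begin{equation}\label{Me}
Me=e-\big(b^TG^{-T}\rho,\;b^TG^{-1}\rho,\;(C^TG^{-1}\rho)^T\big)^T\,,\qquad \rho=(z+A)^{-1}b\,.
\end{equation}
Moreover, $\|\bu\|^2=2D_x^2\log\det G$.
\end{prop}

\begin{proof}
Adding the equations \eqref{adm} gives $\frac12(G+G^T)\geq Y$, and $Y>0$ because $b(t)$ is cyclic. Hence $\det G>0$. We introduce
\[
\cA=\begin{pmatrix}0&A\\A&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&G\\G^T&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}b&0&0\\0&b&C\end{pmatrix},
\]
so that \eqref{adm} reads
\begin{equation}\label{lyap}
\cA S+S\cA^T=\Pi\Pi^T\,.
\end{equation}
We define
\begin{equation}\label{M}
M=\Id-LR\,,\qquad L=\Pi^TS^{-1}\,,\qquad R=(z+\cA)^{-1}\Pi\,.
\end{equation}
Formula \eqref{Me} is immediate. Put $B=S\cA^TS^{-1}=\Pi L-\cA$ and $\widetilde R=(z-B)^{-1}\Pi$. Then $\widetilde RM=R$, and so $M^{-1}=\Id+L\widetilde R=M(-z)^T$. The matrix $\Sigma=\diag(-\Id_d,\Id_d)$ anticommutes with $\cA$ and $S$ and satisfies $\Sigma\Pi=\Pi Q$, whence $M(-z)=QM(z)Q$. Together these prove \eqref{sym}.

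Fix an odd $k$ and let $\partial=\epsilon_kD_{t_k}$. Then $\partial b=A^kb$, and the equation for $Y$ gives $\partial G=\sum_{j=0}^{k-1}(-1)^jA^jbb^T(A^T)^{k-1-j}$. In block form,
\[
\partial\Pi=\cA^k\Pi K\,,\qquad \partial S=\sum_{j=0}^{k-1}(-1)^j\cA^j\Pi K\Pi^T(\cA^T)^{k-1-j}\,.
\]
It follows that $\partial M+z^kMK=F(z)-(\partial L)R$, where
\[
F(z)=\sum_iF_iz^i=z^kK-\sum_{j=0}^{k-1}(-1)^jz^{k-1-j}L\cA^j\Pi K\,.
\]
Therefore
\begin{equation}\label{poly}
(\partial M+z^kMK)M^{-1}=F(z)+\big(F(z)L-\partial L\big)(z-B)^{-1}\Pi\,.
\end{equation}
Since $LB^i=\Pi^T(\cA^T)^iS^{-1}$, we have
\[
\sum_iF_iLB^i=(\partial\Pi)^TS^{-1}-L(\partial S)S^{-1}=\partial L\,.
\]
Thus $F(z)L-\partial L$ is divisible on the right by $z-B$, and \eqref{poly} is a polynomial in $z$. As $(\partial M)M^{-1}=O(z^{-1})$, it equals $(z^kMKM^{-1})_+$.

For $k=1$ this polynomial is $zK+[M_1,K]$ with $M_1=-\Pi^TS^{-1}\Pi$. The matrix $M_1$ is symmetric, it vanishes outside its first row and column, and its first row is $-(0,\,b^TG^{-1}b,\,\bu^T)$ with $\bu$ as in \eqref{formula}. Hence $[M_1,K]=U$ and $M$ solves \eqref{dress}. Consequently $\Psi=Me^{\theta(z)K}$ satisfies $\Psi_{t_k}=V_k\Psi$ for all odd $k$, which implies \eqref{hier}.

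Finally, for $f=Me$ the coefficient of $z^{-1}$ in $(f_1+f_2)_x=\bu^T\bff$ gives $\|\bu\|^2=2D_x(b^TG^{-1}b)$. Since $G_x=bb^T$, we have $b^TG^{-1}b=D_x\log\det G$.
\end{proof}

\begin{remark}
Let $d$ be even, as it will be below. By \eqref{adm} the matrix $Z=GA^T-\frac12bb^T$ is skew-symmetric. So is its adjugate, and thus $\det Z=\det G\det A>0$. Therefore $\tau=\Pf Z$ is an exponential polynomial in the times with no real zeros, and
\[
\bu=(AC)^TZ^{-1}b\,,\qquad \|\bu\|^2=4D_x^2\log\tau\,.
\]
With ${\bf g}=\tau\bu$ and Hirota derivatives $\mathsf D$, the second relation and \eqref{vmkdv} become
\[
2\,\mathsf D_x^2\,\tau\cdot\tau=\|{\bf g}\|^2\,,\qquad (\mathsf D_{t_3}+\mathsf D_x^3)\,{\bf g}\cdot\tau={\bf 0}\,.
\]
This is the bilinear form of \cite{IH}, now solved for spectra with arbitrary multiplicities.
\end{remark}

\subsection{The solution with a given Weyl function}

We now solve the quadratic equations \eqref{adm}. Let $\bm\in\cR_n$ with $n\geq1$, and write $w=w[\bm]$ and $d=2n$. The even polynomial $w(-z)^Tw(z)$ has leading coefficient $2$. It is positive on the imaginary axis because $w$ has no zeros. Hence
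\begin{equation}\label{chi}
w(-z)^Tw(z)=2\chi(z)\chi(-z)
\end{equation}
for a unique real monic $\chi$ of degree $d$ with all zeros in $\re z<0$.

Let $\zeta(z)=(1,z,\dots,z^{d-1})^T$ and $b=(0,\dots,0,1)^T$. We define $d\times d$ matrices $A$ and $W$, and a $d\times(N+2)$ matrix $\Xi=(\alpha,\beta,\Gamma)$ with $\alpha,\beta\in\R^d$, by
\begin{gather}
(z+A)\zeta(z)=\chi(z)b\,,\qquad \Xi^T\zeta(z)=\chi(z)e-w(z)\,,\label{AXi}\\
\zeta(y)^TW\zeta(z)=\frac{2\chi(y)\chi(z)-w(y)^Tw(z)}{2(y+z)}-\frac{w(y)^TQw(z)}{2(y-z)}\,.\label{W}
\end{gather}
Thus $A$ is a companion matrix, $\det(z+A)=\chi(z)$, and $b$ is cyclic. By \eqref{chi} and $w^TQw=0$, both fractions in \eqref{W} are polynomials of degree less than $d$ in each variable. The first is symmetric and the second is skew-symmetric.

\begin{prop}\label{prop:inverse}
The matrix $W$ is invertible, and with $G=W^{-1}$ and $C=G^T\Gamma$ the quadruple $(A,b,C,G)$ is admissible. Its Darboux matrix satisfies $\chi Me=w[\bm]$ at $t=0$. In particular, the solution \eqref{formula} has Weyl series $\bm$ at $t=0$.
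\end{prop}

\begin{proof}
Put $\rho=\zeta/\chi=(z+A)^{-1}b$ and $f=w/\chi=e-\Xi^T\rho$. Let $W_+$ and $W_-$ be the symmetric and skew-symmetric parts of $W$, and let $h_\pm=\rho(y)^TW_\pm\rho(z)$. Then
\begin{equation}\label{hpm}
2(y+z)h_+=2-f(y)^Tf(z)\,,\qquad 2(y-z)h_-=-f(y)^TQf(z)\,.
\end{equation}
As $y\to\infty$ we have $y\rho(y)\to b$ and $f(y)\to e$. The components of $\rho$ are linearly independent, so $2b^TW_+=(\alpha+\beta)^T$ and $2b^TW_-=(\beta-\alpha)^T$. That is,
\[
Wb=\alpha\,,\qquad W^Tb=\beta\,.
\]
Using $A\rho(z)=b-z\rho(z)$ and \eqref{hpm}, we compute
\begin{align*}
\rho(y)^T(WA+A^TW^T)\rho(z)&=2-f_1(y)-f_1(z)-(y+z)h_++(y-z)h_-\\
&=(1-f_1(y))(1-f_1(z))\,,\\
\rho(y)^T(W^TA+A^TW)\rho(z)&=2-f_2(y)-f_2(z)-(y+z)h_+-(y-z)h_-\\
&=(1-f_2(y))(1-f_2(z))+\bff(y)^T\bff(z)\,.
\end{align*}
Hence
\begin{equation}\label{dual}
WA+A^TW^T=\alpha\alpha^T\,,\qquad W^TA+A^TW=\beta\beta^T+\Gamma\Gamma^T\,.
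\end{equation}

The sum of these equations gives $2W_+=\int_0^\infty e^{-sA^T}\Xi\,\Xi^Te^{-sA}ds$. So $W_+\geq0$, and its kernel is an $A$-invariant subspace of $\ker\Xi^T$. The complex eigenvectors of $A$ are the multiples of $\zeta(z_0)$ with $\chi(z_0)=0$, and $\Xi^T\zeta(z_0)=-w(z_0)\neq0$. Therefore $W_+>0$ and $W$ is invertible.

We multiply the first equation in \eqref{dual} by $G$ on the left and $G^T$ on the right, and the second by $G^T$ on the left and $G$ on the right. This gives \eqref{adm}. Finally, \eqref{Me} becomes $Me=e-\Xi^T\rho=f$.
\end{proof}

We denote this solution by $\bu_\bm(t)$, and its restriction to $t=(x,0,0,\dots)$ by $\bu_\bm(x)$. We put $\bu_{\bf 0}={\bf 0}$ and call $\cS_n=\{\bu_\bm(x):\bm\in\cR_n\}$ the set of \emph{$n$-solitons}. The size $2n$ is the smallest possible. Indeed, a quadruple of size $d$ yields the Baker polynomial $\det(z+A)Me$ of degree $d$, whose value at $t=0$ is a polynomial multiple of $w[\bm]$.

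\begin{example}
Take $N=1$ and $\bm=1/z$. Then $w=(z^2+1,z^2-1,-2z)^T$, $\chi=(z+1)^2$, and
\[
A=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\qquad W=\begin{pmatrix}2&0\\2&2\end{pmatrix},\qquad C=\begin{pmatrix}-1\\1\end{pmatrix}.
\]
Formulas \eqref{evol} and \eqref{formula} give $\det G(x)=(1+e^{2x})^2/16$ and $\bu=2\sech x$.
\end{example}

\begin{prop}\label{prop:asym}
Every flow of the hierarchy preserves $\cS_n$. Each $\bu_\bm\in\cS_n$ decays exponentially together with its derivatives, and its Baker polynomial $w=\chi Me$ satisfies
\begin{equation}\label{limits}
\lim_{x\to-\infty}w=\chi(z)e\,,\qquad \lim_{x\to+\infty}w=\chi(-z)e\,.
\end{equation}
Moreover, $\int_\R\|\bu_\bm\|^2dx=4\tr A$.
\end{prop}

\begin{proof}
For each $z$ the vector $e^{\theta(z)}w(t,z)$ solves the linear equations $\psi_{t_k}=V_k\psi$ and is non-zero at $t=0$. So $w(t,\cdot)$ has no zeros for any $t$, and equals $w[\bm(t)]$ for some $\bm(t)\in\cR_n$. The first claim follows from Lemma \ref{lem:uniq}.

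Now let $b$, $G$, $Y$ denote the values at $t=0$. We have $G(x)=e^{xA}\widehat G(x)e^{xA^T}$ and
\begin{equation}\label{half}
\bu_\bm(x)=C^Te^{-xA^T}\widehat G(x)^{-1}b\,,\qquad \widehat G(x)=Y+e^{-xA}(G-Y)e^{-xA^T}\,.
\end{equation}
Since $Y>0$, this gives exponential decay as $x\to+\infty$. By \eqref{Me}, $w$ tends to $e$ times
\[
\chi(z)\big(1-b^TY^{-1}(z+A)^{-1}b\big)=\det(z+A-bb^TY^{-1})=\det(z-YA^TY^{-1})=\chi(-z)\,.
\]
The vector $\diag(1,1,-\Id_N)\,w(-x,-z)$ is a Baker polynomial of $\bu_\bm(-x)$. At $x=0$ it equals $w[\check\bm]$, where $\check\bm(z)=-\bm(-z)$. Hence
\begin{equation}\label{refl}
\bu_\bm(-x)=\bu_{\check\bm}(x)\,.
\end{equation}
By \eqref{chi}, $\check\bm$ has the same $\chi$ as $\bm$. This proves the statements for $x\to-\infty$.

The coefficient of $z^{2n-1}$ in $w_1+w_2$ has derivative $-\|\bu\|^2$. By \eqref{limits} it decreases from $2\tr A$ to $-2\tr A$, which gives the integral.
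\end{proof}

\subsection{Factorisation}

The next statement is an instance of the factorisation of transfer functions \cite{Sa}. For generators of rational loop groups in general, see \cite{TU,DFG}.

\begin{prop}\label{prop:fact}
The solution given by an admissible quadruple of size $d$ is obtained from the vacuum by at most $d$ elementary Darboux matrices.
\end{prop}

\begin{proof}
The change $(A,b,C,G)\mapsto(TAT^{-1},Tb,TC,TGT^T)$ does not affect $M$. We may therefore take $A$ block lower triangular, with a last diagonal block $A_2$ that is either $1\times1$, or $2\times2$ with non-real eigenvalues. Deleting the corresponding rows and columns leaves an admissible quadruple, and this operation commutes with \eqref{evol}. Let $\cA_1$, $S_1$, $\Pi_1$, $M'$ be the matrices of the smaller quadruple.

We reorder the $2d$ coordinates so that $\cA$ is block lower triangular with diagonal blocks $\cA_1$, $\cA_2$. As $S_1$ is invertible, for each $t$ a unipotent block lower triangular change of basis makes $S=\diag(S_1,S_2)$ without changing $\cA_1$, $\cA_2$, $S_1$, $\Pi_1$. The $(2,1)$ block of \eqref{lyap} is then $\cA_{21}S_1=\Pi_2\Pi_1^T$. Inverting the triangular matrix $z+\cA$ in \eqref{M}, we find
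\[
M=EM'\,,\qquad E=\Id-\Pi_2^TS_2^{-1}(z+\cA_2)^{-1}\Pi_2\,.
\]
So $E$ is a rational Darboux matrix between the two solutions. The eigenvalues of $\cA_2$ are those of $\pm A_2$. They are simple and form one orbit, so $E$ is elementary. Induction on $d$ completes the proof.
\end{proof}

\section{Classification of the multi-soliton solutions}\label{sec:class}

For $\bu\in L^1(\R)$ and imaginary $z$, let $f^\pm(x,z)$ be the solutions of \eqref{vec} that tend to $e$ as $x\to\pm\infty$. The potential is \emph{reflectionless} if $f^-$ is proportional to $f^+$ for all imaginary $z$.

A \emph{stationary equation} says that a non-trivial finite linear combination of the flows \eqref{hier}, with constant real coefficients, vanishes on $\bu$. Equivalently, for some odd real polynomial $\pi\neq0$,
\begin{equation}\label{stat}
V_x=[zK+U,V]\,,\qquad V=(\pi X)_+\,.
\end{equation}

\begin{thm}\label{thm:class}
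For a continuous function $\bu:\R\to\R^N$ the following are equivalent.
\begin{itemize}
\item[(a)] $\bu$ is obtained from the vacuum by a rational Darboux matrix.
\item[(b)] $\bu$ is obtained from the vacuum by finitely many elementary Darboux matrices.
\item[(c)] $\bu$ is integrable and reflectionless.
\item[(d)] $\bu$ is a smooth solution of a stationary equation, and $\bu\to{\bf 0}$ as $x\to-\infty$.
\item[(e)] $\bu=\bu_\bm$ for some $\bm\in\cR$.
\end{itemize}
The function $\bm$ is unique, and it is the Weyl series of $\bu$ at $x=0$. If $\bm\in\cR_n$, then at most $2n$ factors are needed in (b).
\end{thm}

\begin{proof}
By Proposition \ref{prop:inverse} the Weyl series of $\bu_\bm$ at $x=0$ is $\bm$, which gives uniqueness. By Lemma \ref{lem:uniq}, condition (e) holds as soon as $\bu$ is real-analytic and has a rational Weyl series at $x=0$. In particular, it holds when $\bu$ has a Baker polynomial.

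Proposition \ref{prop:fact} shows that (e) implies (b), and (b) implies (a) by multiplication. If (a) holds, then $Me$ times the monic denominator of $M$ is a Baker polynomial, so (e) holds.

Assume (e). By Proposition \ref{prop:asym}, $f^-=w/\chi(z)$ and $f^+=w/\chi(-z)$, which gives (c). The matrix $X=M(z)KM(-z)^T$ is rational with a denominator independent of $x$. So $\pi X$ is a polynomial for a suitable odd $\pi$. It satisfies \eqref{stat}, which gives (d).

Assume (c). The Volterra equations
\[
f^\pm(x,z)=e+\int_{\pm\infty}^xe^{z(K-\Id)(x-s)}U(s)f^\pm(s,z)\,ds
\]
extend $f^-$ to $\re z\geq0$ and $f^+$ to $\re z\leq0$. The extensions are continuous, holomorphic in the open half-planes, and real for real $z$. They tend to $e$ as $z\to\infty$, by the Riemann-Lebesgue lemma applied to the first iterate. For imaginary $z$ the matrix in \eqref{vec} is skew-Hermitian, so $f^\pm$ have Hermitian norm $\sqrt2$. Hence on the imaginary axis $f^-=\gamma f^+$, where
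\[
\gamma(z)=\tfrac12f^+(0,-z)^Tf^-(0,z)\,,\qquad |\gamma|=1\,.
\]
The function $\gamma$ is holomorphic in $\re z>0$, continuous up to the boundary, real on the positive axis, and equal to $1$ at infinity. It is therefore a finite Blaschke product $(-1)^dp(-z)/p(z)$, with $p$ real and monic of degree $d$. The functions $p(z)f^-$ and $(-1)^dp(-z)f^+$ agree on the imaginary axis. They form an entire function asymptotic to $z^de$, which is a Baker polynomial. So (e) holds.

Assume (d), and let $\ell=\deg\pi$. For imaginary $z$ the matrix $zK+U$ is skew-Hermitian, so by \eqref{stat} the Frobenius norm of $V(x,z)$ does not depend on $x$. Thus the coefficients of $V$ are bounded on $\R$. The coefficient of $z^{\ell-1}$ is a non-zero multiple of $U$, so \eqref{stat} is an autonomous polynomial system for these coefficients. It follows that $\bu$ is analytic and that all its derivatives are bounded. By interpolation, they all tend to zero with $\bu$ as $x\to-\infty$. Therefore $V\to\pi K$. The characteristic polynomial of $V$ does not depend on $x$, and so
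\begin{equation}\label{char}
\det(s-V)=s^N(s^2-\pi^2)\,.
\end{equation}

Let $M$ be a formal solution of \eqref{dress}. The series $\Lambda=M^{-1}VM=\pi K+O(z^{-1})$ satisfies $\Lambda_x=z[K,\Lambda]$, so it commutes with $K$ by Lemma \ref{lem:comm}. Hence $Me$ is an eigenvector of $V$ with an eigenvalue $\pi+O(z^{-1})$. By \eqref{char} this eigenvalue is exactly $\pi$, and it is simple. The kernel of the polynomial matrix $V(0,z)-\pi(z)$ is thus spanned by one rational vector, to which $Me$ is proportional. By \eqref{null} the Weyl series at $x=0$ is rational, and (e) holds.
\end{proof}

\begin{remark}
The classification extends to all times. Suppose that a rational Darboux matrix dresses all the operators of the hierarchy. Its Baker polynomial obeys $w_{t_k}=(V_k-\epsilon_kz^k)w$, which is an autonomous polynomial system for the coefficients of $w$. The solution is therefore analytic in each $t_k$, and so it is determined by \eqref{hier} and its initial potential. Hence it equals $\bu_\bm(t)$.
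\end{remark}

\section{The $n$-soliton manifold}\label{sec:man}

\subsection{Vector continued fractions}

For a non-zero real Laurent series $\bv$ in $z^{-1}$, let $\deg\bv$ be its highest exponent and put $\bv^{-1}=\bv/\|\bv\|^2$. Since the coefficients are real, $\deg\|\bv\|^2=2\deg\bv$. We shall use the identity
\begin{equation}\label{inv}
\|\bv^{-1}-\bv'^{-1}\|^2=\frac{\|\bv-\bv'\|^2}{\|\bv\|^2\,\|\bv'\|^2}\,.
\end{equation}

If $\bm=\sum_{j\geq1}\bm_jz^{-j}$ is non-zero, then $\bm^{-1}=\ba_1+\widetilde\bm$, where $\ba_1$ is a polynomial of degree $-\deg\bm\geq1$ and $\widetilde\bm=O(z^{-1})$. Repeating this step while the remainder is non-zero gives a finite or infinite continued fraction
\[
\bm=[\ba_1,\ba_2,\dots]=\big(\ba_1+(\ba_2+\cdots)^{-1}\big)^{-1}\,.
\]
We call the numbers $n_0=0$ and $n_j=\deg\ba_1+\dots+\deg\ba_j$ the \emph{normal indices} of $\bm$.

\begin{lemma}\label{lem:cf}
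\begin{itemize}
\item[(i)] If $\bm\in\cR_k$ and $\bm'\in\cR_l$ are different, then $\deg(\bm-\bm')\geq-k-l$.
\item[(ii)] The continued fraction is a bijection from $\cR_n$ to the set of finite sequences of non-constant real vector polynomials whose degrees add up to $n$.
\item[(iii)] For any series $\bm=O(z^{-1})$ and any $n\geq0$, there is exactly one pair $(k,\bm')$ with $k\leq n$, $\bm'\in\cR_k$ and $\bm-\bm'=O(z^{-n-k-1})$. Here $k$ is the largest normal index of $\bm$ that does not exceed $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $q$ and $q'$ are the two denominators, then $qq'\|\bm-\bm'\|^2$ is a non-zero polynomial. Its degree is $2k+2l+2\deg(\bm-\bm')$.

(ii) Up to a constant factor, $(q,\,q\bm,\,q\|\bm\|^2)$ is the only polynomial multiple of $(1,\bm,\|\bm\|^2)$ without zeros. Inversion of $\bm$ exchanges the first and last entries of this triple. Subtraction of a polynomial from $\bm$ acts by a unipotent polynomial matrix that fixes the first entry. Both operations preserve the absence of zeros. So the denominator of $\widetilde\bm$ is proportional to $q\|\bm\|^2$, which has degree $2n-2\deg\ba_1$. Thus $\bm\in\cR_n$ exactly when $\widetilde\bm\in\cR_{n-\deg\ba_1}$, and (ii) follows by induction.

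(iii) Let $\bm^{(j)}=[\ba_1,\dots,\ba_j]\in\cR_{n_j}$, with $\bm^{(0)}={\bf 0}$. Then $\deg(\bm-\bm^{(j)})=-n_j-n_{j+1}$, unless the fraction ends at step $j$, in which case $\bm=\bm^{(j)}$. This is clear for $j=0$. It follows for all $j$ by induction, using \eqref{inv} and $\bm^{-1}-(\bm^{(j)})^{-1}=\widetilde\bm-\widetilde\bm^{(j-1)}$. Taking the last $j$ with $n_j\leq n$ proves existence, and (i) proves uniqueness.
\end{proof}

By part (ii) and Theorem \ref{thm:class}, \emph{every finite list $\ba_1,\dots,\ba_r$ of non-constant real vector polynomials defines a multi-soliton solution, and every multi-soliton solution arises from exactly one list}. No constraints are imposed on the list.

The normal indices can be read from a Pfaffian. Put
\[
\kappa_\bm(y,z)=\frac{\|\bm(y)-\bm(z)\|^2}{y-z}=\sum_{i,j\geq1}\kappa_{ij}y^{-i}z^{-j}\,.
\]
The matrix $(\kappa_{ij})$ is skew-symmetric, and expansion of the quotient gives
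\begin{equation}\label{pf}
\kappa_{ij}=\sum_{l=i}^{j-1}\bm_l^T\bm_{i+j-1-l}\quad(i<j)\,.
\end{equation}
We define $P_n=\Pf(\kappa_{ij})_{1\leq i,j\leq2n}$ and $P_0=1$. Thus $P_n$ is a polynomial in $\bm_1,\dots,\bm_{2n-1}$.

\begin{lemma}\label{lem:pf}
$P_n(\bm)\neq0$ if and only if $n$ is a normal index of $\bm$.
\end{lemma}

\begin{proof}
We may assume that $n\geq1$ and $\bm\neq{\bf 0}$. Write $\bm^{-1}=\ba+\widetilde\bm$ and $\delta=\deg\ba$. By induction, it suffices to show that $P_n(\bm)=0$ for $n<\delta$, and that $P_n(\bm)$ is a non-zero multiple of $P_{n-\delta}(\widetilde\bm)$ for $n\geq\delta$.

By \eqref{inv}, $\kappa_\bm(y,z)=\|\bm(y)\|^2\|\bm(z)\|^2\kappa_{\ba+\widetilde\bm}(y,z)$. Multiplication by a series of degree $-2\delta$ is a triangular operation on coefficients. So $P_n(\bm)$ is a non-zero multiple of the leading $2n\times2n$ Pfaffian of the coefficient matrix of $\kappa_{\ba+\widetilde\bm}$, whose rows and columns we label by the exponents $2\delta-1,2\delta-2,\dots$. Now
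\[
\kappa_{\ba+\widetilde\bm}=\kappa_\ba+2\,\frac{(\ba(y)-\ba(z))^T}{y-z}\big(\widetilde\bm(y)-\widetilde\bm(z)\big)+\kappa_{\widetilde\bm}\,.
\]
The first term is a polynomial whose part of top degree is a non-zero multiple of $(y^\delta-z^\delta)^2/(y-z)$. It therefore contains every monomial of total degree $2\delta-1$. The second term contains only monomials $y^iz^j$ with $i,j\leq\delta-1$ and with at least one of $i,j$ non-negative.

Split the labels into non-negative and negative ones, and let $B_{11},B_{12},B_{21},B_{22}$ be the resulting blocks. The $2\delta\times2\delta$ block $B_{11}$ vanishes for $i+j>2\delta-1$ and has non-zero entries for $i+j=2\delta-1$. If $n<\delta$, the leading $2n\times2n$ submatrix thus has a zero first row.

Let $n\geq\delta$. The block $B_{11}$ is invertible, and $(B_{11}^{-1})_{ij}=0$ for $i+j<2\delta-1$. The non-zero entries of $B_{12}$ and $B_{21}$ have their non-negative label at most $\delta-1$. Hence $B_{21}B_{11}^{-1}B_{12}=0$, and the Schur complement is $B_{22}$. This is the matrix of $\kappa_{\widetilde\bm}$, which proves the claim.
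\end{proof}

\subsection{The global chart}

Through \eqref{tri} we regard $P_n$ as a polynomial in $\bu$ and its derivatives, and we put $\cO_n=\{P_n\neq0\}\subset\R^{2nN}$.

\begin{thm}\label{thm:chart}
Let $n\geq1$ and $N\geq1$.
\begin{itemize}
\item[(i)] The map $\bu\mapsto\big(\bu,D_x\bu,\dots,D_x^{2n-1}\bu\big)\big|_{x=0}$ is a bijection from $\cS_n$ onto $\cO_n$.
\item[(ii)] Its inverse is real-analytic from $\cO_n$ to $H^s(\R)$ for every integer $s\geq1$. For $s\geq2n$, the set $\cS_n$ is an embedded real-analytic submanifold of $H^s(\R)$ of dimension $2nN$.
\item[(iii)] The complement of $\cO_n$ has codimension exactly $N$. For $N\geq2$ the manifold $\cS_n$ is $(N-2)$-connected, in particular connected, and $H_{N-1}(\cS_n;\mathbb{Z})\cong\mathbb{Z}$.
\end{itemize}
\end{thm}

\begin{proof}
We use $\bm_1,\dots,\bm_{2n}$ as coordinates, and identify a point of $\R^{2nN}$ with the series $\bv=\sum_{j\leq2n}\bm_jz^{-j}$.

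(i) By Lemma \ref{lem:cf}(iii), there is an $\bm\in\cR_n$ with $\bm-\bv=O(z^{-2n-1})$ exactly when $n$ is a normal index of $\bv$, and then $\bm$ is unique. By Lemma \ref{lem:pf} this happens exactly on $\cO_n$.

(ii) Let $q=\sum_jq_jz^j$ be the denominator of this $\bm$. The product $q(z)\|\bm(y)-\bm(z)\|^2$ is a polynomial in $z$ that vanishes at $z=y$. So $q(z)\kappa_\bm(y,z)$ is a polynomial in $z$, and its coefficient of $z^{-1}$ gives
\[
\sum_{j=0}^{2n-1}\kappa_{i,j+1}\,q_j=-\kappa_{i,2n+1}\,,\qquad i=1,\dots,2n\,.
\]
This linear system has determinant $P_n^2$, and by \eqref{pf} it involves only $\bm_1,\dots,\bm_{2n}$. Moreover $q\bm=(q\bv)_+$ and $q\|\bm\|^2=(q\|\bv\|^2)_+$. Thus $w[\bm]$ is a rational function of $\bv$ that is regular on $\cO_n$.

Since $\chi(z)$ and $\chi(-z)$ are coprime, the implicit function theorem applied to \eqref{chi} shows that $\chi$ is analytic in $\bv$. By \eqref{AXi} and \eqref{W}, so is the quadruple $(A,b,C,G)$. The entries of $e^{-xA}$ depend analytically on $A$ as elements of $H^s(\R_+)$. The matrix $\widehat G$ in \eqref{half} is invertible at every $x\in[0,\infty]$, and hence over the Banach algebra $\R\oplus H^s(\R_+)$. So $\bu_\bm$ depends analytically on $\bv$ in $H^s(\R_+)$, and by \eqref{refl} also in $H^s(\R_-)$. This gives analyticity in $H^s(\R)$. For $s\geq2n$ the map in (i) is a bounded linear left inverse, so the parametrisation is an embedding.

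(iii) Lemma \ref{lem:cf}(iii) divides $\R^{2nN}$ into sets $\Omega_0,\dots,\Omega_n$ according to the value of $k$, with $\Omega_n=\cO_n$. On $\Omega_k$, the coefficients $\bm_1,\dots,\bm_{2k}$ range over $\cO_k$ (a point if $k=0$) and determine $\bm'$. They therefore determine $\bm_{2k+1},\dots,\bm_{n+k}$, by rational functions regular on $\cO_k$. The remaining $n-k$ coefficients are free. Thus
\[
\Omega_k\cong\cO_k\times\R^{(n-k)N}
\]
is a semialgebraic manifold of dimension $(n+k)N$, and it is non-empty by Lemma \ref{lem:cf}(ii). The complement $\mathcal Z=\Omega_0\cup\dots\cup\Omega_{n-1}$ of $\cO_n$ therefore has codimension $N$. By general position, $\cO_n$ is $(N-2)$-connected.

Let $N\geq2$. The set $\Omega_{n-1}=\mathcal Z\cap\{P_{n-1}\neq0\}$ is open in $\mathcal Z$, and it is a connected orientable manifold. The rest of $\mathcal Z$ has dimension smaller by at least $N\geq2$. Alexander duality now gives $H_{N-1}(\cO_n;\mathbb{Z})\cong H_c^{(2n-1)N}(\mathcal Z;\mathbb{Z})\cong\mathbb{Z}$.
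\end{proof}

\begin{remark}
For $N=1$, $\cR_n$ consists of the strictly proper scalar rational functions of degree $n$. This space has $n+1$ connected components \cite{Br}. A second field component is enough to join them all.
\end{remark}

\begin{remark}
The proof of (ii) shows that $\bm_{2n+1}$ is a rational function of $\bm_1,\dots,\bm_{2n}$ on $\cO_n$. So all $n$-solitons solve one rational differential equation of order $2n$ that contains no spectral parameters. Every solution of this equation that starts in $\cO_n$ is an $n$-soliton.

Jets outside $\cO_n$ are attained by other soliton numbers. Indeed, $\sum_{j\leq\ell}\bm_jz^{-j}$ always has soliton number at most $\ell$. Hence every smooth solution of the hierarchy agrees at a given point, to any prescribed order in all the times, with a global multi-soliton solution.
\end{remark}

\subsection{Special cases: $n=1$ and $n=2$}

Since $P_1=\frac14\|\bu\|^2$, the set $\cS_1$ is parametrised by all pairs $(\bu(0),\bu_x(0))$ with $\bu(0)\neq{\bf 0}$. For $N\geq2$, identify a plane that contains these two vectors with $\mathbb{C}$, and consider
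\[
v(x)=2\eta\sech\big(\eta(x-x_0)\big)\,e^{i(\xi x+\varphi)}\,,\qquad \eta>0\,.
\]
For real $z$, equation \eqref{ric} becomes $m_x+zm=\frac12(v+\bar vm^2)$. It is solved by $m=\frac12v/(z+v_x/v)$, which lies in $\cR_1$. The parameters $\eta,\xi,x_0,\varphi$ realise every pair with $v(0)\neq0$. So $\cS_1$ consists exactly of the complex mKdV solitons placed in the planes of $\R^N$. The one soliton solution of \cite{AP} is the case $\xi=0$.

For $n=2$, formula \eqref{pf} gives
\[
P_2=\|\bm_1\|^2\|\bm_3\|^2-4(\bm_1^T\bm_2)(\bm_2^T\bm_3)+2(\bm_1^T\bm_3)\|\bm_2\|^2+\|\bm_2\|^4\,.
\]
Every choice of $\bu,\bu_x,\bu_{xx},\bu_{xxx}$ at a point with $P_2\neq0$ belongs to exactly one two-soliton. This includes the breathers of the scalar equation and the double-pole solutions, which need no separate treatment in this chart.

\section{Conclusions}

We have determined all solutions of the vmKdV hierarchy that rational dressing produces from the vacuum. They are given by the single non-singular formula \eqref{formula}, which answers the question in \cite{AP} about determinant formulas and $\tau$ functions. They are labelled without repetition by finite vector continued fractions, and they are also characterised as the reflectionless potentials and as the decaying stationary solutions. Those with soliton number $n$ form a manifold of dimension $2nN$, on which the Taylor coefficients at one point are global coordinates.

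Two questions remain. Our embedding theorem is stated for $s\geq2n$ and carries no uniform bounds, whereas for $N=2$ the results of \cite{KT} are uniform and hold for $s>-\frac12$. Also, we have computed only the first non-trivial homology group of $\cS_n$. It would be interesting to find the others, as is known for spaces of complex rational functions, whose study goes back to Segal \cite{Se}.

\end{document}
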